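\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\wc}{\omega_{\rm c}}
\newcommand{\wt}{\omega_{\rm t}}
\newcommand{\rl}{\rho_{\rm L}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\sloppy

\centerline{\bf Exclusion Statistics in All Landau Levels:}
\centerline{\bf an Exactly Solvable Two-Dimensional Gas}
\vskip 1cm

In [1], Dasni\`eres de Veigy and Ouvry corrected the thermodynamic limit taken
in [2] and gave the cluster expansions of the Calogero model and of anyons in
the lowest Landau level (LLL). Both systems have a single quantum number per
particle, and their statistical parameter $\alpha$ affects the higher virial
coefficients. The note ends by asking for a $d=2$ Hamiltonian for which
$\alpha$ enters the second virial coefficient only.

We show that an exact solution persists when both quantum numbers of a planar
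particle are kept. For each integer $r\ge1$ we exhibit a gas with a short-range
two-body interaction acting on the relative motion alone. We obtain its pressure,
Eqs.~(\ref{eos}) and (\ref{wu}), at every temperature, chemical potential and
magnetic field, with no projection on any Landau level. The levels $k,k'$ behave
as species in mutual exclusion statistics [3], with the matrix
\be\label{g}
g(k-k')=\max\,(r-|k-k'|,\,0).
\ee
A strong field retains only $g(0)=r$ and gives the LLL equation of state of [1]
with $\alpha=-r$. A weak field probes $\sum_dg(d)=r^2$ and gives the requested
$d=2$ expansion with $\alpha=-r^2$. The thermodynamic limit is taken in a box,
and the harmonic prescription of [1] (see also [4]) is proved for this gas.

The $d=2$ expansion has been derived before in Thomas-Fermi and mean field
approximations [5], and from a postulated spectrum [6]. The closest solvable
model is that of Anand, Jain and Sreejith [7], who introduced infinitely strong
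pseudopotentials commuting with the kinetic energy. Theirs conserve the
population of each level, and the eigenstates are free fermion states times a
Jastrow factor. The interaction used here does not conserve these populations.
Polynomials like those met below occur as zero modes of contact interactions in
finitely many degenerate Landau levels [8]. Their algebra is due to Haiman [9].
Their enumeration, Eq.~(\ref{Xi}), is also known in the unbounded plane: it is
contained in the work of Carlsson and Mellit and of Cavey [10]. We prove it
along Cavey's lines, in a form that covers the box. The number $r^2$ appears in
a related count on K3 surfaces [11]. What is new, to our knowledge, is the
Hamiltonian and its thermodynamics.

\medskip
Set $\hbar=1$, $\wc=eB/(2m)$, $\wt=\sqrt{\wc^2+\omega^2}$ and $\varpi=\wt-\wc$,
where $\omega$ is the frequency of a harmonic well. Each particle carries two
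oscillators: $k=a^\dagger a$ labels its Landau level and $\ell=b^\dagger b$ its
guiding center orbital. The Hamiltonian is
\be\label{H}
H_N=\sum_i\left[\wt+(\wt+\wc)\,a_i^\dagger a_i+\varpi\,b_i^\dagger b_i\right]
+U\sum_{i<j}{\cal P}_{ij},\qquad U\to+\infty .
\ee
Here ${\cal P}_{ij}$ projects on the states in which the relative oscillators
$(a_i-a_j)/\sqrt2$ and $(b_i-b_j)/\sqrt2$ hold fewer than $r$ quanta in all. The
particles are bosons for even $r$ and fermions for odd $r$, so that $r=1$ is
the free Fermi gas.

The operator ${\cal P}_{ij}$ is the identity on the center of mass of the pair.
In the relative coordinate its kernel is a polynomial times a Gaussian of width
of order $(m\wt)^{-1/2}$. It is thus translation, rotation and Galilei
invariant. Within the LLL it reduces to Haldane's pseudopotentials of relative
angular momentum less than $r$. Besides the well, we shall use a box: $\omega=0$
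and $\ell<M$ for every particle. This confines the guiding centers to a disc of
area $V=M/\rl$, where $\rl=m\wc/\pi$.

Write a state as $F(u,v)|0\rangle$, with $u_i=b_i^\dagger$ and
$v_i=a_i^\dagger$. The limit $U\to\infty$ restricts $F$ to vanish to order $r$
whenever $(u_i,v_i)=(u_j,v_j)$. This condition respects the total degrees in $u$
and in $v$, and these degrees fix the energy. The spectrum therefore follows
from counting the allowed polynomials.

Order the monomials $u^\ell=\prod_iu_i^{\ell_i}$ lexicographically, and write
$F=u^\ell F_\ell(v)+{}$lower terms. By (anti)symmetry,
$\ell_1\ge\dots\ge\ell_N$, and $F$ fits in the box if and only if $\ell_1<M$.
We claim that the leading coefficients which occur are exactly
\be\label{lead}
F_\ell(v)=S(v)\prod_{i<j}(v_i-v_j)^{g(\ell_i-\ell_j)},
\ee
where $S$ is any nonzero polynomial symmetric within each group of equal
$\ell_i$.

To see that (\ref{lead}) is necessary, fix $i<j$ with $d=\ell_i-\ell_j<r$. Let
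$G$ be the part of $F$ of total degree $\ell_i+\ell_j$ in $u_i,u_j$ and of
degree $\ell_h$ in each other $u_h$. The vanishing condition for the pair $ij$
is homogeneous in these degrees, so $G$ satisfies it. The exponent of $u_i$ in
$G$ is at most $\ell_i$, because $u^\ell$ is leading. By symmetry the same holds
for $u_j$, so the exponent of $u_i$ is at least $\ell_j$. Set every $u$ other
than $u_i$ equal to 1. Then $G=u_i^{\ell_j}\tilde G$, where $\tilde G$ has
degree $d$ in $u_i$, has top coefficient $F_\ell$, and vanishes to order $r$ on
$u_i=1$, $v_i=v_j$. Differentiating $d$ times in $u_i$ shows that
$(v_i-v_j)^{r-d}$ divides $F_\ell$. These factors are coprime for different
pairs. A permutation within a group multiplies both their product and $F_\ell$
by its sign to the power $r$, so $S$ has the stated symmetry.

Conversely, for $c=0,\dots,r-1$ put $\ell_i^c=\lfloor(\ell_i+c)/r\rfloor$, and
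let $S_c(v)$ be symmetric within each group of equal $\ell_i^c$. Antisymmetrize
\[
u^{\ell^c}\,S_c(v)\prod_{i<j,\ \ell_i^c=\ell_j^c}(v_i-v_j).
\]
The result has this expression as its leading term, up to a nonzero constant,
and vanishes when two particles coincide. The product of these $r$ alternating
polynomials is therefore allowed. Now $\sum_c\ell_i^c=\ell_i$, and
$\ell_i^c=\ell_j^c$ for exactly $g(\ell_i-\ell_j)$ values of $c$. The product
thus realizes (\ref{lead}) with $S=\prod_cS_c$.

Linear combinations of such $S$ form an algebra. For every $j\ge0$, it contains
the power sums of those $v_i$ for which $j-r<\ell_i\le j$. By induction on $j$,
it contains the power sums of those for which $\ell_i=j$. These generate all
the admissible $S$, which proves the claim.

Put $t=e^{-\beta(\wt+\wc)}$, $q=e^{-\beta\varpi}$, $w=ze^{-\beta\wt}$ and
$(t)_n=\prod_{j=1}^n(1-t^j)$. Let $n_\ell$ be the number of $\ell_i$ equal to
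$\ell$. Symmetric polynomials in $n$ variables are counted by $1/(t)_n$, so the
grand partition function is
\be\label{Xi}
\Xi=\sum_{n_0,n_1,\dots}t^{Q(n)}\prod_\ell\frac{(wq^\ell)^{n_\ell}}{(t)_{n_\ell}},
\ee
\be\label{Q}
Q(n)=\sum_{i<j}g(\ell_i-\ell_j)=\frac12\sum_js_j(s_j-1),\qquad
s_j=n_{j-r+1}+\dots+n_j .
\ee
The second form of $Q$ holds because two integers at distance $d$ share $g(d)$
windows of length $r$. For the same reason the matrix (\ref{g}) is positive
semidefinite. Note also that $\sum_js_j=rN$. In the well all $\ell\ge0$ occur
and we write $\Xi^\omega$. In the box $q=1$ and $\ell<M$, and we write $\Xi_M$.

\medskip
We first take the thermodynamic limit in the box. Since $g\ge0$, cutting the row
of orbitals in two can only increase (\ref{Xi}). Blocks separated by $r-1$ empty
orbitals are independent. Hence
$\Xi_{M_1+M_2}\le\Xi_{M_1}\Xi_{M_2}\le\Xi_{M_1+M_2+r-1}$. It follows that
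$p(w)=\lim_{M\to\infty}M^{-1}\ln\Xi_M$ exists, and that
\be\label{box}
Mp\le\ln\Xi_M\le M'p,\qquad M'=M+r-1 .
\ee
The pressure is given by $\beta P=\rl\,p$. The function $p$ is increasing and
convex in $\ln w$. Euler's identity gives
$\Xi_1\le\sum_nw^nt^{n(n-1)/2}/(t)_n=\prod_{k\ge0}(1+wt^k)$, so
$p\le w/(1-t)$.

In the well, orbital $\ell$ has fugacity $we^{-\epsilon\ell}$, with
$\epsilon=\beta\varpi$. For an upper bound, cut the row into blocks of $M$
orbitals and give each block its largest fugacity. For a lower bound, leave
$r-1$ orbitals empty between the blocks and give each its smallest fugacity.
Using (\ref{box}) and comparing sums with integrals, we find
\be\label{well}
\frac M{M'}\,I(we^{-M'\epsilon})\le\epsilon\ln\Xi^\omega\le
\frac{M'}M\,I(we^{M\epsilon}),\qquad I(w)=\int_0^wp(w')\frac{dw'}{w'} .
\ee
Letting $\epsilon\to0$ and then $M\to\infty$, at fixed $t$ and $w$, gives
$\epsilon\ln\Xi^\omega\to I(w)$. At order $z^n$ this is the substitution
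$1/(n\beta\varpi)\to\rl V$. As $\varpi\simeq\omega^2/(2\wc)$, it is the $d=2$
prescription $1/(n\beta^2\omega^2)\to V/\lambda^2$ of [1], with
$\lambda^2=2\pi\beta/m$.

To evaluate $I$, observe that the condition on $F$ is symmetric under
$u\leftrightarrow v$. Thus $\Xi^\omega$ is symmetric in $q$ and $t$, and
\be\label{dual}
\Xi^\omega=\sum_{n_0,n_1,\dots}q^{Q(n)}\prod_{k\ge0}\frac{(wt^k)^{n_k}}{(q)_{n_k}} .
\ee
In this form the limit $q\to1$ yields to the usual maximum term method for such
series [12]. Put $f(x)=-\int_0^x\ln(1-e^{-\tau})\,d\tau$. The integrand is
monotonic, so
\be\label{riemann}
f(\epsilon n)-f(\epsilon)\le-\epsilon\ln(q)_n\le f(\epsilon n).
\ee

Keep at first only the levels $k<K$, and set $\xi_k=\epsilon n_k$. The terms of
(\ref{dual}) have Gaussian decay in $\xi$. By (\ref{riemann}), $\epsilon$ times
the logarithm of their sum tends to the maximum over $\xi\ge0$ of
\[
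\Phi_K(\xi)=\sum_{k<K}\left[\xi_k\ln(wt^k)+f(\xi_k)\right]
-\frac12\sum_{k,k'<K}g(k-k')\,\xi_k\xi_{k'} .
\]
Since $g\ge0$, restoring the other levels multiplies the sum by a factor between
1 and the free Bose product $\prod_{k\ge K}\prod_{\ell\ge0}(1-wt^kq^\ell)^{-1}$.
For large $K$, $\epsilon$ times the logarithm of this product is $O(t^K)$,
uniformly in $\epsilon\le1$. Therefore $I(w)=\lim_{K\to\infty}\max\Phi_K$.

The function $\Phi_K$ is strictly concave and $f'(0)=+\infty$. Its maximum is
thus attained at a single interior point, where
\be\label{saddle}
\ln(1-e^{-\xi_k})+\sum_{k'}g(k-k')\,\xi_{k'}=\ln(wt^k).
\ee
Because $g(0)\ge1$, every positive solution of (\ref{saddle}), for finite or
infinite $K$, obeys
\be\label{apriori}
\xi_k\le e^{\xi_k}-1\le wt^k .
\ee
A diagonal subsequence of the maximizers therefore converges to a positive
solution of the infinite system.

This solution is unique. If $\xi$ and $\xi'$ are two solutions, subtract their
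equations, multiply by $\xi_k-\xi'_k$ and sum over $k$. The terms containing $g$
add up to a nonnegative number. Each remaining term is positive unless
$\xi_k=\xi_k'$, so $\xi=\xi'$. By the same compactness argument, the whole
sequence of maximizers converges and the solution is continuous in $w$.

Finally, $\max\Phi_K$ vanishes as $w\to0$, and its derivative with respect to
$\ln w$ is $\sum_{k<K}\xi_k$ at the maximizer. By (\ref{apriori}) and dominated
convergence, $I(w)=\int_0^w\sum_k\xi_k(w')\,dw'/w'$. Comparison with
(\ref{well}) gives $p=\sum_k\xi_k$.

From now on $\omega=0$, so that $t=e^{-\theta}$ with $\theta=2\beta\wc$,
$w=ze^{-\beta\wc}$ and $\rl=\theta/\lambda^2$. With $y_k=e^{\xi_k}$, we arrive
at the results below.

\medskip
{\bf Arbitrary field :}
For all $z,\beta,B>0$, the pressure of the gas (\ref{H}) is
\be\label{eos}
\beta P=\rl\sum_{k\ge0}\ln y_k ,
\ee
where $(y_k)$ is the only solution with all $y_k>1$ of
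\be\label{wu}
y_k-z\,e^{-(2k+1)\beta\wc}\;y_k\prod_{k'\ge0}y_{k'}^{-g(k-k')}=1 .
\ee
These are the equations of mutual exclusion statistics [3] for the matrix
(\ref{g}).

All the cluster coefficients follow from an expansion in embedded trees [13].
Consider rooted trees in which each node has $r^2$ slots $(i,j)$,
$0\le i,j<r$, each empty or holding one child. Label the nodes by integers, the
label increasing by $i-j$ through the slot $(i,j)$. Exactly $g(d)$ slots increase
it by $d$. For $X_k=1/y_k$, Eq.~(\ref{wu}) reads
$X_k=1-wt^k\prod_{k'\ge0}X_{k'}^{g(k-k')}$. It is solved by summing
$\prod_{\rm nodes}(-wt^{\rm label})$ over all trees with root label $k$ and no
negative label, the empty tree included. The number of trees grows at most
exponentially, so the series converges for small $|w|$. For small $w>0$ it gives
$0<X_k<1$, and is therefore the solution in (\ref{wu}).

Let $D(T)$ be the number of nodes on the chain that leaves the root of $T$
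through successive slots $(0,0)$. We have $X_k=1/(1-Y_k)$, where $Y_k^D$ sums
the trees with $D(T)=D$. In $\ln X_k$ each tree thus receives the weight
$1/D(T)$. Summing over $k$ amounts to summing over the smallest label of the
tree. The coefficients of $\beta PV=\sum_nb_n^Vz^n$ are then
\be\label{bn}
b_n^V=(-1)^{n-1}\,V\rl\,\frac{e^{-n\beta\wc}}{1-t^n}
\sum_{T\ {\rm with}\ n\ {\rm nodes}}\frac{t^{A(T)}}{D(T)} ,
\ee
where $A(T)$ is the sum of the labels measured from the smallest one. For
$n=2$, the sum equals $r-\frac12+2\sum_{d=1}^{r-1}(r-d)t^d$. For trees with
$\gamma$ slots per node, Lagrange inversion gives
\be\label{lagrange}
(-1)^{n-1}\sum_T\frac1{D(T)}=\frac{(-1)^{n-1}}n\binom{\gamma n-1}{n-1}
=\frac1n\prod_{j=1}^{n-1}\frac{j-n\gamma}j .
\ee
The right side is the product found in [1], with $\alpha=-\gamma$.

\medskip
{\bf Strong field :}
As $t\to0$, only $n_0$ survives in (\ref{dual}), which becomes the harmonic
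LLL-anyon or Calogero partition function of [1] with $\alpha=-r$. In (\ref{bn})
only the $r$ slots $(i,i)$ survive, and (\ref{lagrange}) applies with
$\gamma=r$. The higher levels are controlled at every fugacity. If $y(w)>1$
solves $y-wy^{1-r}=1$, then
\be\label{strong}
0\le\frac{\beta P}{\rl}-\ln y(w)\le\frac{wt}{1-t} .
\ee
Indeed, $y_0=y\big(we^{-\sum_{k\ge1}g(k)\xi_k}\big)$, while
$0\le d\ln y/d\ln w\le1/r$ and $g\le r$. Hence
$\ln y(w)-\sum_{k\ge1}\xi_k\le\xi_0\le\ln y(w)$, and (\ref{apriori}) gives
(\ref{strong}).

Define the virial coefficients by $\beta P=\sum_na_n\rho^n$. By (\ref{bn}),
$\rl^{n-1}a_n$ is a rational function of $t$. At $t=0$ it takes the LLL value
$[r^n-(r-1)^n]/n$, which increases strictly with $r$ for $n\ge2$. So every
$a_n$ with $n\ge2$ distinguishes any two values of $r$, except at finitely many
values of $t$.

\medskip
{\bf Weak field :}
The limit $\theta\to0$ may also be reached by raising the temperature with the
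Hamiltonian fixed. Now all $r^2$ slots contribute and
$\rl/(1-t^n)\to1/(n\lambda^2)$, so
\be\label{weakbn}
b_n^V\simeq\frac V{\lambda^2}\,\frac1{n^2}\prod_{j=1}^{n-1}\frac{j-nr^2}j .
\ee
These are the cluster coefficients of the $d=2$ exclusion gas with
$\alpha=-r^2$.

The pressure itself converges at every fugacity. For $W>0$, define $x>0$ and
$\Pi(W)$ by
\[
1-e^{-x}=We^{-r^2x},\qquad
\Pi(W)=\frac{r^2x^2}2+\int_0^x\frac{\tau\,d\tau}{e^\tau-1} .
\]
An integration by parts shows that $\Pi(W)$ is the maximum, attained at $x$, of
$\phi(\tau)=\tau\ln W+f(\tau)-r^2\tau^2/2$. Hence $W\Pi'(W)=x$. We claim that,
with $W=we^{r\theta/2}$,
\be\label{weak}
-2f(\theta)-\frac{r^2\theta^2}2\le\beta\lambda^2P-\Pi(W)\le\theta x .
\ee
Here $\beta\lambda^2P=\theta p$, and $f(\theta)=O(\theta\ln(1/\theta))$ for
small $\theta$.

For the upper bound, insert $s_j^2\ge2cs_j-c^2$, with $c=rx/\theta$, in each of
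the $M'$ windows of (\ref{Q}). This gives
$w^Nt^Q\le e^{M'r^2x^2/(2\theta)}(1-e^{-x})^N$. The sum (\ref{Xi}) then
factorizes, and
\[
\theta p\le\frac{r^2x^2}2-\theta\sum_{k\ge0}\ln\left[1-(1-e^{-x})t^k\right].
\]
The term $k=0$ contributes $\theta x$. The others contribute at most the
corresponding integral, which is
${\rm Li}_2(1-e^{-x})=\int_0^x\tau\,d\tau/(e^\tau-1)$.

For the lower bound, keep the single term of (\ref{Xi}) in which every $n_\ell$
equals $n=\lfloor x/\theta\rfloor$. By (\ref{riemann}),
$\theta p\ge\phi(\theta n)-f(\theta)$. Moreover
$\phi'(\tau)\le f'(\tau)+r^2(x-\tau)$, and $f'$ is positive and decreasing. So
$\phi(x)-\phi(\theta n)\le f(\theta)+r^2\theta^2/2$, which proves (\ref{weak}).

Thus $\beta\lambda^2P\to\Pi(z)$. By convexity in $\ln z$, also
$\rho\lambda^2\to x$. At every degeneracy $\rho\lambda^2$, the limiting equation
of state is
\be\label{simple}
\beta P=\frac{r^2}2\,\lambda^2\rho^2+
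\frac1{\lambda^2}\int_0^{\rho\lambda^2}\frac{\tau\,d\tau}{e^\tau-1} .
\ee
By (\ref{weakbn}) the virial coefficients converge to those of (\ref{simple}).
These are $a_2=(r^2/2-1/4)\lambda^2$ and, for $n\ge3$,
$a_n=B_{n-1}\lambda^{2n-2}/n!$, where the $B_n$ are the Bernoulli numbers. Only
$a_2$ depends on the interaction.

One may also set $B=0$ in (\ref{H}) from the start, the range of the interaction
being then the oscillator length. The bounds (\ref{well}) and (\ref{weak}) on
$p$ apply with $\epsilon=\theta=\beta\omega$. As $\theta p\le2w$ for
$\theta\le1$, they give
$(\beta\omega)^2\ln\Xi^\omega\to\int_0^z\Pi(z')\,dz'/z'$ when $\omega\to0$. The
$d=2$ prescription of [1] turns this into (\ref{simple}) again.

\medskip
{\bf Low temperature :}
Write $w=e^{\theta\sigma}$, where $\sigma=(\mu-\wc)/(2\wc)$ and $\mu$ is the
chemical potential. Suppose that $r(k-1)<\sigma<rk$ for an integer $k\ge1$, and
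let $\delta$ be the distance from $\sigma/r$ to the nearest integer. By
(\ref{Q}),
\[
w^Nt^Q=e^{\theta\sum_jh(s_j)},\qquad h(s)=\frac{\sigma s}r-\frac{s(s-1)}2 .
\]
As $h(s+1)-h(s)=\sigma/r-s$, we have $h(k)-h(s)\ge\delta|s-k|$ for all integers
$s$. Placing $k$ particles on every $r$-th orbital makes $s_j=k$ in the bulk,
which bounds $p$ from below. For an upper bound, use
$1/(t)_n\le1/(t)_\infty$ and sum freely over the $s_j$, which determine the
$n_\ell$. This yields
\[
0\le p-\frac kr\ln w+\frac{\theta k(k-1)}2\le
\ln\coth\frac{\theta\delta}2-\ln(t)_\infty .
\]
The filling factor $\rho/\rl$ is the slope of the convex function $p$ of
$\ln w$. It lies between the slopes of the chords ending at $\ln w\pm1$, so for
$\theta\delta\ge2$
\be
\frac\rho\rl=\frac kr+O(e^{-\theta\delta}).
\ee
The gas therefore has a plateau at every filling $k/r$, of width $2r\wc$ in
$\mu$.

The ground states on these plateaus are explicit. Take $N=kL$ and
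$M=r(L-1)+1$. There are then $rL$ windows, and $Q$ is minimal only when all
$s_j=k$. The ground state is thus unique. The $r$-th power of the determinant
filling $L$ orbitals in each of the $k$ lowest levels is allowed, fits in the
box and has this minimal degree in $v$. It is therefore the ground state: Jain's
parton state [14], with the product taken in the variables $u,v$.

\medskip
The question raised in [1] is answered here for $\alpha=-r^2$, in the limit
$\beta\wc\to0$, by a gas whose equation of state is known exactly away from that
limit as well. The construction needs an integer order of vanishing, so it does
not reach $-1<\alpha<0$. We leave open whether an interaction of the relative
motion alone can do the same in that interval.

\vskip 1cm
\begin{small}
\begin{enumerate}
\renewcommand{\labelenumi}{[\theenumi]}
\item A. Dasni\`eres de Veigy and S. Ouvry, cond-mat/9503026; for the LLL-anyon
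gas, Phys. Rev. Lett. {\bf 72} (1994) 600.
\item M.V.N. Murthy and R. Shankar, Phys. Rev. Lett. {\bf 73} (1994) 3331.
\item F.D.M. Haldane, Phys. Rev. Lett. {\bf 67} (1991) 937; Y.-S. Wu, Phys. Rev.
Lett. {\bf 73} (1994) 922; S.B. Isakov, S. Mashkevich and S. Ouvry,
cond-mat/9505008.
\item S. Ouvry, arXiv:2611.18165.
\item R.K. Bhaduri, M.V.N. Murthy and M.K. Srivastava, cond-mat/9510085;
T.H. Hansson, J.M. Leinaas and S. Viefers, cond-mat/0009190.
\item S. Mashkevich, hep-th/9611048.
\item A. Anand, J.K. Jain and G.J. Sreejith, arXiv:2010.12594.
\item S. Bandyopadhyay {\it et al.}, arXiv:1803.00975; M. Tanhayi Ahari
{\it et al.}, arXiv:2204.09684; J.R. Cruise and A. Seidel, arXiv:2603.14722.
The $r=2$ form of the factor in (\ref{lead}) is used by X. Shen, G. Ji and
J. Wang, arXiv:2611.24935.
\item M. Haiman, J. Amer. Math. Soc. {\bf 14} (2001) 941.
\item E. Carlsson and A. Mellit, {\it A combinatorial formula for the nabla
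operator} (2020); I. Cavey, arXiv:2203.02843, Section 3.
\item G. Ellingsrud, L. G\"ottsche and M. Lehn, J. Algebraic Geom. {\bf 10}
(2001) 81.
\item B. Richmond and G. Szekeres, J. Austral. Math. Soc. A {\bf 31} (1981) 362.
\item M. Bousquet-M\'elou, Random Structures Algorithms {\bf 29} (2006) 475.
\item J.K. Jain, Phys. Rev. B {\bf 40} (1989) 8079.
\end{enumerate}
\end{small}

\end{document}
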